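\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mesh}{mesh}

\begin{document}
\title[Self-affine tilings by tame balls]{Self-affine tilings and Markov partitions whose tiles are $d$-dimensional tame balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every pseudo-self-affine tiling of $\R^d$ is mutually locally derivable with a self-affine tiling that has the same expansion and whose tiles are tame balls meeting face to face. This answers a question raised by Solomyak in 2005 and removes the power of the expansion from his theorem. The same construction shows that every expanding map of a closed manifold has a Markov cell structure; in the work of Farrell and Jones such structures are obtained for an iterate. The tiles are images of polyhedra under an infinite composition of homeomorphisms, an idea that Deng, Liu and Ngai used for tiles generated by triangular matrices.
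\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:intro}

Let $d\ge1$ and let $\phi$ be a linear map of $\R^d$ whose eigenvalues lie outside the closed unit disk. We consider tilings of $\R^d$ by compact sets, each the closure of its interior. Tiles carry labels from a finite set, and tiles with equal labels are translates. We assume \emph{finite local complexity} (finitely many patches of each size up to translation) and \emph{repetitivity} (each patch recurs with bounded gaps). A tiling $\cT'$ is \emph{locally derivable} from $\cT$ if, for some $R$, the tiles of $\cT'$ at a point are determined, in a translation equivariant way, by the tiles of $\cT$ within distance $R$ of it. If this holds in both directions, the tilings are \emph{mutually locally derivable} (MLD).

We call $\cT$ \emph{pseudo-self-affine with expansion $\phi$} if it is locally derivable from $\phi\cT$. It is \emph{self-affine with expansion $\phi$} if the image of each tile under $\phi$ is the union of a patch of $\cT$, and tiles with equal labels give translated patches. The Penrose tiling by rhombi is the standard example of the first kind that is not of the second.

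Robinson conjectured that every pseudo-self-affine tiling is MLD with a self-affine one. Priebe and Solomyak \cite{PS} proved this for similarities of the plane. They redrew the boundaries of the tiles repeatedly and obtained disks. The general case was settled by a different method.

\begin{thm}[Solomyak \cite{Sol}]\label{thmSol}
A pseudo-self-affine tiling of $\R^d$ with expansion $\phi$ is, for all sufficiently large $k$, MLD with a self-affine tiling with expansion $\phi^k$.
\end{thm}

These tiles are attractors of a graph-directed system and need not be connected. The following is raised in \cite[Section 3]{Sol}.

\begin{ques}\label{ques1}
Can the tiles in Theorem \ref{thmSol} be made connected, or even homeomorphic to a ball?
\end{ques}

There is a parallel problem for an \emph{expanding map}, i.e., a $C^1$ self-map $f$ of a closed connected manifold that lengthens all nonzero tangent vectors in some Riemannian metric. By a \emph{Markov cell structure} for $f$ we mean a finite regular cell decomposition $\cC$ such that $f^{-1}\cC$ subdivides $\cC$. Its skeleta are forward invariant, and if its cells are small, those of top dimension form a Markov partition. Such structures were introduced by Farrell and Jones \cite{FJ77}.

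\begin{thm}[Farrell--Jones \cite{FJ79}]
If $f$ is an expanding map of a closed surface, then some iterate of $f$ leaves a cell structure invariant.
\end{thm}

In \cite{FJ93} they developed the theory in arbitrary dimension, again for high iterates. Bedford \cite{Bed} constructed fractal Markov partitions for expanding endomorphisms of the $2$-torus. Fractal boundaries are usually unavoidable: Hughes and de Jong \cite{HdJ} showed that an expanding toral endomorphism has a piecewise smooth Markov partition only if a power of its matrix is diagonalizable with integer eigenvalues. Bonk and Meyer \cite{BM} point out the need for iterates in \cite{FJ79}, and ask the analogue of the next question for expanding Thurston maps.

\begin{ques}\label{ques2}
Does every expanding map, without iteration, have a Markov cell structure?
\end{ques}

Superimposing $k$ pullbacks of a Markov partition for $f^k$ gives one for $f$, but this gives no control of the topology of the pieces.

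A subset of $\R^d$ is a \emph{tame ball} if a homeomorphism of $\R^d$ carries it onto the closed unit ball. For $d\ge3$ it is hard to recognize such sets among self-affine tiles, and wild examples exist (see \cite{CT,TZ}). Deng, Liu and Ngai \cite{DLN} treated a family of tiles with triangular matrices in every dimension. They realized each step of the approximation of a tile by a homeomorphism of $\R^d$ and proved that the infinite composition is still injective. We use this idea to answer both questions.

\begin{thm}\label{thmA}
Every pseudo-self-affine tiling of $\R^d$ with expansion $\phi$ is MLD with a self-affine tiling with expansion $\phi$ whose tiles are $d$-dimensional tame balls. Any $j+1$ distinct tiles with a common point intersect in a ball of dimension $d-j$.
\end{thm}

\begin{thm}\label{thmB}
Every expanding map of a closed manifold has Markov cell structures with arbitrarily small cells. Each of them is a homeomorphic image of the dual cell structure of a triangulated PL manifold.
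\end{thm}

Applying the construction to a toral endomorphism and lifting it gives the following.

\begin{cor}\label{corC}
For every expanding $d\times d$ integer matrix $A$ there are tame balls $T_1,\dots,T_m$ whose $\Z^d$-translates tile $\R^d$, and finite sets $\mathcal D_{ij}\subset\Z^d$, such that $AT_j=\bigcup_i(T_i+\mathcal D_{ij})$.
\end{cor}

We outline the proof. In \cite{DLN} the basic homeomorphism is given by a formula, which the triangular shape of the matrix makes possible. A general map may rotate and expand very little, so that one step leaves no room for redrawing. We therefore vary the size of the cells from place to place by means of a \emph{level function}. At most points the polyhedral structure coincides with its pullback, and the accumulated expansion is spent in rare large drops. Before its next large drop an orbit meets a number of small drops that is bounded in terms of $d$. Small drops are paid for with spare barycentric subdivisions, and large drops restore them. This gives a homeomorphism $h$ that carries cells onto unions of pulled back cells. We compose the lifts of $h$ to all scales, inserting a squeeze at each scale to keep the limit injective. As in \cite{DLN}, we conclude with the following theorem.

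\begin{thm}[Brouwer \cite{Br}]\label{thmBr}
A continuous injection between $d$-manifolds without boundary is an open map.
\end{thm}

Section \ref{S:notation} puts the two problems in a common form and collects tools from PL topology. The level function is built in Section \ref{S:level}, and $h$ in Section \ref{S:key}. In Section \ref{S:prep} we choose the squeezes. The theorems are proved in Section \ref{S:proof}, and Section \ref{S:final} contains some comments.

\section{Notation and preliminaries}\label{S:notation}

\subsection{Two settings}
We treat two cases together.
\begin{enumerate}
\item[(M)] $X$ is a closed connected $d$-manifold with an affine atlas, and $f$ is a locally affine expanding map.
\item[(T)] $X=\R^d$, and $f=\phi$ is the expansion of a pseudo-self-affine tiling $\cT$.
\end{enumerate}

\begin{lem}\label{lemaffine}
Every expanding map is topologically conjugate to one as in \textup{(M)}.
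\end{lem}

\begin{proof}
By Shub and Gromov \cite{Shub,Gro} (see \cite{Dek} for the formulation), we may assume the following. The manifold is $\Gamma\backslash G$, where $G$ is a simply connected nilpotent Lie group and $\Gamma\subset G\rtimes\operatorname{Aut}G$ has finite image $F$ in $\operatorname{Aut}G$. The map is induced by $x\mapsto g\alpha(x)$, where $\alpha$ is an expanding automorphism normalizing $F$.

Let $\theta$ act by $\log|z|$ on the generalized $z$-eigenspace of $d\alpha$, for each $z$. It is a real invertible derivation of the Lie algebra and commutes with $d\alpha$. It commutes with $F$, since a power of $\alpha$ does. Following \cite{Sch}, put $\nabla_\xi\zeta=\theta^{-1}[\xi,\theta\zeta]$ for left invariant fields. This connection is flat because $\xi\mapsto\theta^{-1}\operatorname{ad}_\xi\theta$ is a representation, and torsion free because $\theta$ is a derivation. It is preserved by left translations, $F$ and $\alpha$.
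\end{proof}

Fix $\lambda>1$ and a Riemannian metric, constant in case (T), with $|Df(v)|\ge\lambda|v|$. Let $\dist_n$ be the distance of its pullback by $f^n$. Thus $\dist=\dist_0$ and $\dist_{n+1}\ge\lambda\dist_n$. We write $B(E,r)$ for the open $r$-neighborhood of $E$.

In case (T), write $x\sim_Ry$ if translation by $y-x$ carries the patch of tiles meeting $\overline{B(x,R)}$ to that meeting $\overline{B(y,R)}$. There is $R_0$ such that
\begin{equation}\label{eqLD}
x\sim_Ry\quad\Longrightarrow\quad fx\sim_{\lambda R-R_0}fy\qquad(R\ge R_1:=R_0/(\lambda-1)).
\end{equation}
In particular $f$ preserves $\sim_R$ for $R\ge R_1$. Distinct equivalent points are a definite distance apart, since a tile overlaps its small translates. A set, function, map or cell structure is \emph{local} if there is $R\ge R_1$ such that, whenever $x\sim_Ry$, translation by $y-x$ carries its germ at $x$ to its germ at $y$. All its pullbacks by the maps $f^n$ are then local with the same $R$. In case (M), $\sim_R$ is equality and everything is local.

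In both cases some compact set meets all classes of $\sim_R$. So compactness arguments apply to local objects. For example, local continuous functions are uniformly continuous, and a local, locally finite cell structure has finitely many classes of cells. Whenever we make a choice for each cell, we make it once for each class, with $R$ large. This preserves locality.

For $N\ge1$ let
\[
P_N=\{x:\ x\sim_{R_1}f^jx\text{ for some }1\le j\le N\}.
\]
This set is local, and $fP_N\subset P_N$. It is locally finite: in case (T), for $x$ in a bounded set, $(\phi^j-1)x$ is one of finitely many translations between tiles. Hence $P_N$ and $f^{-1}P_N$ are uniformly discrete.

\subsection{Convex structures}
Polytopes and hyperplanes are understood in affine charts. A \emph{convex structure} is a locally finite partition into relatively open convex polytopes, called cells, such that the closure of each cell is a union of cells. We regard it as a poset, with $a\le b$ if $a\subset\bar b$. Its closed $d$-cells are its \emph{tiles}.

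A locally finite tiling by convex polytopes, not necessarily face to face, \emph{induces} a convex structure: the cell of $x$ is the intersection of the open faces of tiles that contain $x$. Indeed, at any point of this intersection these tiles have the same tangent cones as at $x$, so no further tile contains that point. If each tile of one tiling lies in a tile of another, the first induced structure subdivides the second.

We write $\Sd$ for barycentric subdivision, at centroids unless stated otherwise. For a poset $A$, $\Sd A$ is the poset of nonempty chains and $|A|$ is the order complex. For a convex structure we identify $|A|$ with the underlying space, triangulated by $\Sd A$.

Fix a local triangulation $K$ of $X$ by affine simplices. In case (M) it exists because an affine atlas is a PL atlas. In case (T), mark a point in each tile according to its label and subdivide the Voronoi tiling. After a generic small motion of the vertices in case (M), or a generic translation in case (T), we have:
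\begin{equation}\label{eqgeneric}
\begin{gathered}
\text{each point of the countable set $\textstyle\bigcup_NP_N$ is interior to a $d$-simplex of $K$}\\
\text{and has rationally independent barycentric coordinates in it.}
\end{gathered}
\end{equation}
Put $K_n=f^{-n}K$.

Let $\Tw A$ be the poset of pairs $a\le b$ in $A$, where $(a,b)\le(a',b')$ if $a'\le a$ and $b\le b'$. Sending $(a,b)$ to the midpoint of $a$ and $b$ gives a homeomorphism $|\Tw A|\to|A|$ that commutes with monotone maps \cite{Wal}.

A simplex with barycentric coordinates $x_i$ is the union of the convex sets $\{x_i=\max_jx_j\}$. Each is a cube in the coordinates $x_j/x_i$, $j\ne i$. For a simplicial complex $A$ and $k\ge1$, let $C_k(A)$ be the subdivision into these cubes, cut along the hyperplanes $x_j/x_i\in2^{1-k}\Z$. Its face poset is $\Tw^kA$. Within one $d$-simplex, at most $(d+1)2^d$ of its tiles have a common point, whatever $k$ is.

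\subsection{Simple maps}
A proper simplicial map is \emph{simple} if all its point inverses are contractible (in particular, nonempty). A monotone map is simple if the induced map of order complexes is. Compositions of simple maps are simple \cite[Section 2.1]{WJR}. By the homeomorphism above, $\Tw$ preserves simple maps. We use a standard criterion.

\begin{lem}\label{lemcrit}
A monotone map $q:A\to A'$ is simple if each $q^{-1}(b)$ is finite and contractible, and $\{a'>a:\ qa'=b\}$ is contractible whenever $b>qa$. The same holds with the inequalities reversed.
\end{lem}

\begin{proof}
The fiber over an interior point of a simplex $b_0<\dots<b_j$ is a polyhedron with cells $|c_0|\times\dots\times|c_j|$, where $c_i$ is a chain in $q^{-1}(b_i)$ and $\max c_{i-1}<\min c_i$. Forgetting the last factor is a PL map whose point inverses are the sets $|\{a'>\max c_{j-1}:qa'=b_j\}|$. It is therefore a homotopy equivalence, and we induct on $j$.
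\end{proof}

Here are two examples. First, the \emph{carrier map} of a convex subdivision, which sends a cell to the cell containing it, is simple. The posets in the lemma consist of the cells in a relatively open convex set, and of the cones of a fan in a relatively open convex cone, and they have the homotopy types of these sets. Second, $\max:\Sd A\to A$ is simple, since the posets in the lemma have least elements. So is the order reversing map $\min$. Hence, for every finite poset $A$, the monotone map
\begin{equation}\label{eqmu}
\mu:\Sd^2A\to A,\qquad \mu(c_0\subset\dots\subset c_j)=\min c_0,
\end{equation}
is simple.

A monotone map between two subdivisions of a convex structure $A$ is \emph{simple over $A$} if it maps each closed cell of $A$ simply onto itself.

\begin{lem}\label{lemcutoff}
Let $W$ be a subcomplex of a convex structure $A$, and let $A_1,A_2$ be obtained from $A$ by subdividing $W$ only. If $q:A_1|W\to A_2|W$ is simple over $W$, then $q$ is simple, and so is its extension $A_1\to A_2$ by the identity.
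\end{lem}

\begin{proof}
Let $y$ lie in the cell $w_0$ of $W$, and let $F=|q|^{-1}(y)$. Then $F\cap\bar w$ is contractible if $w\ge w_0$ and empty otherwise. We claim that $F\cap W'$ is contractible for each subcomplex $W'\ni w_0$ of $W$. Induct on the number of cells $w>w_0$ in $W'$. If there are none, $F\cap W'=F\cap\bar w_0$. Otherwise take a maximal one $w$. Then $F\cap W'$ is the union of $F\cap(W'\setminus w)$ and $F\cap\bar w$ along $F\cap\partial w$, and all three are contractible.

The extension is monotone. A point of $|A_2|$ has the form $(1-t)y+ty'$, where $y\in W$ and $y'$ is interior to a chain outside $W$ with least element $b$. Its fiber is $F$ if $t=0$, a copy of $F\cap\bar b$ if $0<t<1$, and a point if $t=1$.
\end{proof}

\subsection{Dual cells}
Let $T$ be a triangulation of $X$ by affine simplices, with barycentric coordinates $x_v$. Put
\[
t_v=x_v/\max\nolimits_wx_w,\qquad D(\sigma)=\{t_v=1\text{ for all vertices $v$ of }\sigma\}.
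\]
The balls $D(\sigma)$ form the \emph{dual cell structure} $T^*$. For a simplicial map $q:T'\to T$, let $D_q(\sigma)$ be the union of the $D(\sigma')$ with $q\sigma'\supset\sigma$.

We need two known facts. The first is due to Cohen \cite[Section 5]{Coh}. Let $q$ be a proper simplicial surjection from a PL $n$-manifold $M$. Then $D_q(\sigma)$ is a compact manifold of dimension $n-\dim\sigma$ that collapses to the fiber over the barycenter of $\sigma$. Its boundary is the union of $D_q(\sigma)\cap\partial M$ and the $D_q(\sigma')$ with $\sigma'>\sigma$. The second fact is that a compact contractible manifold bounded by a sphere is homeomorphic to a ball. This follows, on attaching a ball, from the topological Poincar\'e theorem \cite{New,Fre,MT} and the generalized Schoenflies theorem \cite{Bro}.

\begin{lem}\label{lemreal}
Let $q:T'\to T$ be a simple map between triangulations of $X$ by affine simplices.
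\begin{enumerate}
\item There is a homeomorphism $h$ of $X$ with $hD(\sigma)=D_q(\sigma)$ for all $\sigma$.
\item Suppose $T'$ subdivides a subcomplex $W$ of $T$, $q^{-1}W=W$, and $q$ maps each simplex of $W$ simply onto itself. Then $h$ can be chosen so that $x$ and $hx$ lie in the same open simplex of $T$ whenever $x\in D(v)$ and $v$ is a vertex interior to $W$.
\end{enumerate}
If the data are local, $h$ can be chosen local.
\end{lem}

\begin{proof}
Define $h$ on the dual cells in order of increasing dimension. When we reach $D(\sigma)$, its boundary has been mapped homeomorphically onto $\partial D_q(\sigma)$. So $D_q(\sigma)$ is a ball, and we extend by coning.

For (2), first treat the simplices $\sigma$ having a vertex interior to $W$. For these, $D_q(\sigma)$ is the union of the sets $D_q(\sigma)\cap c=D_{q|c}(\sigma)$ over the simplices $c\supset\sigma$. The same induction, on $\dim c-\dim\sigma$ and with $M=c$, maps the cube $D(\sigma)\cap c$ onto $D_q(\sigma)\cap c$. Then continue with the other dual cells.
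\end{proof}

\section{Construction of a level function}\label{S:level}

\subsection{Rare drops}
The next lemma combines Krieger's markers \cite{Kri} with general position. It is in the spirit of the tower functions of Lindenstrauss \cite{Lin} and Gutman \cite{Gut}. Put $m_0=2^{d+2}+2$. It is essential that this number does not depend on $H$.

\begin{lem}\label{lemlevel}
Let $H>0$, let $N>(2^d+1)(H+3)$, and put $P=P_N$, $P'=f^{-1}P\setminus P$. There are $\eta>0$ and local continuous functions $\tau_0:X\setminus P\to[0,\infty)$ and $\kappa:X\setminus P\to[0,m_0]$, with $\tau_0\to\infty$ at $P$, such that the \emph{drop}
\[
\delta=\tau_0\circ f+1-\tau_0\qquad(\delta=\infty\text{ on }P')
\]
is nonnegative and the following hold.
\begin{enumerate}
\item Where $\delta\le H+1$ we have $\kappa\ge\kappa\circ f$. At such points within distance $\eta$ of $\{\delta>0\}$ we have $\kappa=\kappa\circ f+1$.
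\item On $B(P,3\eta)\setminus P$ we have $\delta=0$, $\kappa=\kappa\circ f$ and $\dist(fx,P)\ge\lambda\dist(x,P)$. On $B(P',\eta)$ we have $\tau_0=0$.
\item Every orbit starting outside $P$ visits $\{\delta\ge H+3\}$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: colors.} Choose $\ep>0$ so that $\dist(P,P')>2\lambda\ep$, and $\dist(fx,P)\ge\lambda\dist(x,P)$ on $B(P,\lambda\ep)$. Choose a local, locally finite family of small closed coordinate balls, disjoint from $B(P,\ep)$, such that the concentric balls of half the radius cover $X\setminus B(P,\lambda\ep)$. Divide them into types $1,\dots,m$ according to the $\sim_R$ class of the center, where $R\ge R_1+1$ is large.

If the balls are small enough, those of one type are disjoint, and $x$ and $f^jx$ never both lie in balls of one type for $1\le j\le N$. In case (M) this follows from compactness. In case (T), if the centers were $a,a'$, the point $(\phi^j-1)^{-1}(a'-a)$ would be close to $a$ and would belong to $P$.

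Identify the balls with the unit ball, by a common dilation and translations in case (T). For each type $i$ choose a polynomial $u_i$ of degree at most $d+1$ close to $9/16-|y|^2$. Let $O_i$ and $S_i$ be the sets where $u_i>0$ and $u_i=0$ in the balls of type $i$. We claim that, for almost every choice,
\begin{equation}\label{eqincid}
\#\{(t,i):\ t\ge0,\ f^tx\in S_i\}\le d\qquad\text{for all }x.
\end{equation}
Only countably many points $z$ have an iterate $f^jz$, $j\ge1$, in the same position in a ball of the same type as $z$. Generically the $S_i$ avoid them. So $d+1$ incidences involve distinct pairs (type, position), and they impose independent linear conditions on $(u_i)$. For fixed times and balls, the set of such $(x,(u_i))$ is a submanifold of codimension $d+1$. Its projection to the space of polynomials has measure zero. This proves \eqref{eqincid}.

The \emph{color} of $x$ is the least $i$ with $x\in O_i$, if there is one. Points of $B(P,\ep)$ are uncolored, and points outside $B(P,\lambda\ep)$ are colored.

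\emph{Step 2: markers.} In any partially colored sequence, select times in stages $i=1,\dots,m$. At stage $i$ select a time of color $i$ if no other time within distance $N$ has color $i$ or has been selected before. Selected times are more than $N$ apart. Selection depends only on the colors within distance $s=(m+1)N$. Let $U$ be the set of $x$ for whose orbit the time $s$ is selected. By Step 1,
\begin{equation}\label{eqhit}
\text{if $t\ge N$ and $f^{t+s}x$ is colored, then $f^{t'}x\in U$ for some $|t'-t|\le N$.}
\end{equation}
Put $U_1=U\cup P'$ and $V=B(U_1,4\eta)$. For small $\eta<\ep/3$, the set $V$ misses $B(P,3\eta)$, and:
\begin{enumerate}
\item[(a)] an orbit visits $B(U,4\eta)$ at most $2^d$ times in any $N$ consecutive steps;
\item[(b)] visits to $B(P',4\eta)$ are more than $s+N$ apart, and this set is colored;
\item[(c)] $f^sB(U,4\eta)$ misses $B(P,\ep/\lambda)$.
\end{enumerate}
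Here (b) holds because $fP'\subset P$, and (c) because $f^sU$ is colored. For (a), \eqref{eqincid} and compactness give $\eta'>0$ such that at most $d$ pairs $(t,i)$ with $t\le N+2s$ have $f^tx\in B(S_i,\eta')$. Changing membership in $O_i$ at these pairs produces at most $2^d$ color sequences. If $\eta$ is small, $t<N$ and $f^tx\in B(U,4\eta)$, then $t+s$ is selected in one of these sequences. Each sequence accounts for at most one such $t$.

An orbit starting outside $P$ either passes through $P'$ or leaves $B(P,\lambda\ep)$ infinitely often. So it has a first visit to $U_1$, at time $t_0$ say. By (b) and \eqref{eqhit}, it visits $B(P',4\eta)$ at most once before $t_0$. For $N\le t<t_0-N$ the point $f^{t+s}x$ is uncolored, and hence lies in $B(P,\lambda\ep)$. For $N\le t<t_0-N-2$ it therefore lies in $B(P,\ep/\lambda)$. By (a) and (c), the orbit visits $V$ at most $3\cdot2^d+1$ times before $t_0$. It visits $V$ at most $2^d+1$ times in the next $N$ steps, so at most $m_0$ times before $t_0+N$.

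\emph{Step 3: the functions.} Let $u:X\to[0,\infty]$ be a continuous function of $\dist(\cdot,U_1)$ that is $0$ on $B(U_1,\eta)$ and $\infty$ outside $B(U_1,2\eta)$. Put
\[
\tau_0(x)=\min_{j\ge0}\big(j+u(f^jx)\big).
\]
This is local, continuous into $[0,\infty]$, and infinite exactly on $P$. Since $\tau_0=\min(u,\tau_0\circ f+1)$, the drop is nonnegative and vanishes outside $B(U_1,2\eta)$. We have $\tau_0(f^{t_0}x)=0$. So either the orbit meets $P'$ during $[t_0,t_0+N)$, or its drops in this interval have sum at least $N$. At most $2^d+1$ of them are nonzero. In both cases one of them is at least $H+3$, which gives (3).

Choose local continuous functions $a,g:X\to[0,1]$ as follows: $a=1$ on $B(U_1,3\eta)$ and $a=0$ outside $V$; $g=1$ where $\delta\le H+1$ and $g=0$ where $\delta\ge H+2$. Put
\[
\kappa(x)=\sum_{t\ge0}a(f^tx)\prod_{j=0}^tg(f^jx).
\]
By (3) the sum is locally finite on $X\setminus P$, and by Step 2 it is at most $m_0$. Where $\delta\le H+1$ we have $\kappa=a+\kappa\circ f$. This gives (1) and (2).
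\end{proof}

\subsection{A triangulation of variable size}
Keep the notation of Lemma \ref{lemlevel}. Let $n_0$ be a large integer, and put $\tau=n_0+\tau_0$. For $x\notin P$ let $n(x)=\lfloor\tau(x)\rfloor-3$. Let $\mathcal N(x,j)$ be the closed $\dist_{n(x)}$-ball about $x$ of radius $j\mesh K$. Its diameter in $X$ is $O(\lambda^{-n_0})$. If $n_0$ is large, then
\begin{equation}\label{eqslow}
\mathcal N(x,10)\text{ misses $P$, and $\tau$ varies on it by less than }1/10.
\end{equation}
Indeed, let $e\ge0$ be the first time with $f^ex\notin B(P,\eta/2)$. Then $\tau_0(x)\ge e$, so the images of the ball up to time $e$ have diameter $O(\lambda^{-n_0})$. On the ball we thus have $\tau_0=e+\tau_0\circ f^e$, and $\tau_0$ is uniformly continuous outside $B(P,\eta/4)$.

Call a closed $d$-simplex of $K_n$ \emph{chosen} if it contains a point with $\tau\le n$, and let $X_n$ be the union of these simplices. By \eqref{eqslow}, $X_{n-1}\subset X_n$ and $\bigcup X_n=X\setminus P$. A chosen $\sigma\in K_n$ that misses $X_{n-1}$ is a \emph{tile of level $n$}. For any other chosen $\sigma\in K_n$, the $d$-dimensional sets $\sigma\cap\sigma'$, with $\sigma'\in K_{n-1}$ not chosen, are tiles of level $n$. On a tile of level $n$ we have $n-1\le\tau\le n+1/10$. These convex polytopes form a locally finite tiling of $X\setminus P$.

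Let $L$ be the barycentric subdivision of the induced structure. It is a local triangulation of $X\setminus P$. Put $L^+=f^{-1}L$.

\begin{lem}\label{lemL}
\begin{enumerate}
\item Up to affine isometries, with respect to $\dist_{n(x)}$, the patch of $d$-simplices of $L$ meeting $\mathcal N(x,1)$ belongs to a finite list that does not depend on $H$ or $n_0$. In particular it has at most $\nu$ members, with $\nu$ independent of $H$ and $n_0$.
\item A simplex of $L^+$ containing $x$ has $\dist_{n(x)}$-diameter at most $\lambda^{-\delta(x)}\mesh K$.
\item If $\delta=0$ on $\mathcal N(x,10)$, then $L$ and $L^+$ have the same simplices containing $x$.
\end{enumerate}
\end{lem}

\begin{proof}
The patch in (1) is determined by which simplices of $K_{n(x)},\dots,K_{n(x)+5}$ in $\mathcal N(x,10)$ are chosen. On the universal cover, $f^{n(x)}$ carries these isometrically to simplices of $K_0,\dots,K_5$ in a ball of fixed radius. This leaves finitely many possibilities.

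The triangulation $L^+$ is obtained by the same rule from $\tau\circ f+1=\tau+\delta$. This gives (3). It also shows that a simplex of $L^+$ containing $x$ lies in a tile of level at least $n(x)+\delta(x)$, which gives (2).
\end{proof}

\section{A key homeomorphism on $X$}\label{S:key}

\subsection{A lemma on cubical subdivisions}
Repeated barycentric subdivision makes many tiles meet at a point, and cubical subdivision does not. The following lemma lets us pass from the second kind of subdivision to the first.

\begin{lem}\label{lemcube}
Let $A$ be a simplicial complex, and let $\ell_1,\dots,\ell_j$ be functions that are affine on each simplex. Let $A'$ be the subdivision of $A$ according to their signs. Then there is a map $C_{2j}(A)\to A'$ that is simple over $A$. It is local if the data are.
\end{lem}

\begin{proof}
It suffices to construct a map $\Tw^2A\to A_\ell$, simple over $A$, for a face to face complex $A$ of polytopes and its subdivision $A_\ell$ by one function $\ell$. We can then iterate, using Lemma \ref{lemcutoff} and the fact that $\Tw$ preserves simple maps. The maps below are given by formulas that respect faces. So we may check simplicity when $A$ is one closed polytope. We use the following fact.

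$(*)$ If an affine function is positive somewhere on a polytope, then the closed faces on which it is positive form a contractible complex.

Indeed, for small $\ep>0$ the convex part of the polytope where the function is at least $\ep$ collapses onto that complex, one truncated face at a time.

First suppose that $\ell$ vanishes at no vertex. Let $s(a)=\pm$ if $\ell$ has this sign on $\bar a$, and $s(a)=0$ otherwise. Define a monotone map $\Tw A\to A_\ell$ by
\[
(a,b)\mapsto b\cap\{\operatorname{sign}\ell=s(a)\}.
\]
All posets in Lemma \ref{lemcrit} have the form $\{a'\le a:s(a')=s\}$, where $s(a)\in\{s,0\}$. Such a poset is a cone if $s(a)=s$, and otherwise it is contractible by $(*)$. So this map is simple.

For general $\ell$, take $\ep>0$ smaller than all nonzero values of $|\ell|$ at vertices. Two applications of the first case give a map $\Tw^2A\to A_\ep$, simple over $A$, where $A_\ep$ is $A$ cut along $\ell=\pm\ep$. Write its cells as $(b,I)=b\cap\ell^{-1}I$. Define a monotone map $\psi:A_\ep\to A_\ell$ as follows. For $I=(\ep,\infty)$ or $(-\infty,-\ep)$, the image is $b\cap\{\ell>0\}$ or $b\cap\{\ell<0\}$. For $I=\{-\ep\}$, $J:=(-\ep,\ep)$ or $\{\ep\}$, it is the cell whose closure is $\bar b\cap\{\ell=0\}$.

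We check the reversed form of Lemma \ref{lemcrit}. A cell with $\ell\ne0$ has exactly one preimage, and the conditions are clear for it. Let $z$ be a cell in $\{\ell=0\}$, and let $b_z$ be its carrier in $A$. The map $(b,I)\mapsto(b,J)$ deforms $\psi^{-1}(z)$ onto a poset with least element $(b_z,J)$. So $\psi^{-1}(z)$ is contractible.

Now let $z<\psi(c,I)$, and consider the cells below $(c,I)$ that map to $z$. If $I=J$, they form the fiber over $z$ for the polytope $\bar c$, which we have just treated. By symmetry it remains to consider $I=\{\ep\}$ and $I=(\ep,\infty)$. The cells are then the $(b,\{\ep\})$ such that $b\le c$, $\bar b\cap\{\ell=0\}=\bar z$, and $\ell$ is positive somewhere on $b$. If $b_z\neq z$, the only such $b$ is $b_z$. If $b_z=z$, these $b$ correspond to the closed faces of the quotient polytope $\bar c/\bar z$ on which $\ell$ is positive, and $(*)$ applies. Hence $\psi$ is simple.
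\end{proof}

\subsection{Definitions of the structures}\label{SS:def}
We first fix some constants. Let $\Pi$ be a polytope with $B(0,1)\subset\Pi\subset B(0,\lambda^{1/2})$.

Attach weights in $\{0,\dots,r\}$ to the $d$-simplices of a triangulation, and subdivide each barycentrically as many times as its weight. Up to affine maps, the induced structure has finitely many possible restrictions to one of the original $d$-simplices. Call them \emph{$r$-patterns}. Let $\beta(r)$ be the largest number of tiles in the barycentric subdivision of an $r$-pattern. Put
\[
\Phi(r)=r+\#\{\text{facets of }\Pi\}+2d(d+1)2^d\,\nu\beta(r),
\]
\[
r_0=0,\qquad r_i=2\nu\,\Phi(r_{i-1}),\qquad r_*=r_{2m_0+2}.
\]
Choose nonzero affine functions $\ell_1,\dots,\ell_j$ on the standard $d$-simplex whose zero sets contain all facets of the second barycentric subdivisions of all $r_*$-patterns. Put $k=2j$.

Consider the $d$-simplices $\xi$ of the barycentric subdivisions of $r_*$-patterns placed on the simplices listed in Lemma \ref{lemL}(1). There are finitely many of them. By the Lebesgue number lemma we can choose $H$ so that, in the metrics of that list,
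\begin{equation}\label{eqH}
\text{a set of diameter $\le\lambda^{-H}\mesh K$ meets at most $(d+1)2^d$ tiles of $C_k(\xi)$.}
\end{equation}
Now apply Section \ref{S:level} with this $H$. The integer $n_0$ will be large compared with all the data of Lemma \ref{lemlevel}. A further integer $n_1$ will be large compared with $n_0$.

\emph{Caps.} For $p\in P$ let $\Pi_p$ be a copy of $\rho_0\Pi$ centered at $p$, placed by a linear isometry onto the tangent space (the same one for all $p$ in case (T)). Here $\rho_0$ is chosen, before $n_0$, so that $\lambda\Pi_p\subset B(p,\eta/2)$. Dilations are about $p$. Let $\Omega_p$ be the component at $p$ of $f^{-n_1}\Pi_{f^{n_1}p}$, and put $\Omega=\bigcup\Omega_p$ and $t\Omega=\bigcup t\Omega_p$. Since $f\Pi_p\supset\lambda^{1/2}\Pi_{fp}$, the component of $f^{-1}\Omega$ at $p\in P$ lies in $\lambda^{-1/2}\Omega_p$. The other components surround the points of $P'$.

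The \emph{first layer} of a set consists of the $d$-simplices that meet it. The next layer consists of the $d$-simplices that meet one of these, and so on. On $\lambda\Omega$ we have $\tau_0\ge n_1$. So simplices of $L$ or $L^+$ that meet this set have $\dist_{n_1}$-diameter $O(\lambda^{-n_0})$. For large $n_0$ and all $n_1$ we conclude that
\begin{equation}\label{eqlayers}
\begin{gathered}
\text{the first five layers of $t\Omega$, in $L$ or $L^+$,}\\
\text{lie in the interior of $\lambda^{1/4}t\Omega$ for }\lambda^{-1/2}\le t\le1.
\end{gathered}
\end{equation}

\emph{Weights.} For a $d$-simplex $\sigma$ of $L$ with centroid $b_\sigma$, put
\[
i(\sigma)=\lfloor2(m_0+1-\kappa(b_\sigma))\rfloor\in\{2,\dots,2m_0+2\}.
\]
Let $\rho(\sigma)=0$ if $\sigma$ is in the first two layers of $\Omega$, and $\rho(\sigma)=r_{i(\sigma)}$ otherwise. Replace each $\sigma$ by the tiles of $\Sd^{\rho(\sigma)}\sigma$. Cut the simplices that meet $\Omega_p$ along the facet hyperplanes of $\Omega_p$, and replace all pieces in $\Omega_p$ by the single tile $\Omega_p$. Let $Q$ be the induced convex structure on $X$. It is local and locally finite, and its mesh tends to $0$ as $n_0,n_1\to\infty$.

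\emph{Auxiliary structures.} Let $W$ be the union of the $d$-simplices of $L$ that meet $\{\delta\ge H+1\}$. For large $n_0$ we have $\delta\ge H$ on $W$. The following structures have the same tiles as $Q$ outside $W$, and each is induced by its tiles.
\begin{itemize}
\item $Q^\sharp$ is obtained from $Q$ by replacing $Q|W$ with $\Sd^2(Q|W)$.
\item $Z_0$ has the $d$-simplices of $L$ as its tiles in $W$, and $Z$ is obtained from it by replacing $Z_0|W$ with the simplicial complex $\Sd(Z_0|W)$.
\item $Y$ is obtained from $Z$ by replacing $Z|W$ with $C_k(Z|W)$.
\end{itemize}

\subsection{Some lemmas}
We construct simple maps $f^{-1}Q\to Y\to Q^\sharp\to Q$.

\begin{lem}\label{lemYQ}
There is a local simple map $Y\to Q^\sharp$ that is the identity outside $W$ and maps each simplex of $L$ in $W$ into itself.
\end{lem}

\begin{proof}
Since $L$ is a barycentric subdivision, its vertices are numbered by dimension. This gives a simplicial map from $L$ to the standard simplex that is bijective on each $d$-simplex. Pull back $\ell_1,\dots,\ell_j$, and let $Y'$ be obtained from $Z$ by cutting $Z|W$ according to their signs. Lemmas \ref{lemcube} and \ref{lemcutoff} give a simple map $Y\to Y'$. Each tile of $Y'$ lies in a tile of $Q^\sharp$, so we may compose with the carrier map.
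\end{proof}

In the next lemma we move barycenters onto hyperplanes, a classical device (see \cite[Chapter 1]{Zee}).

\begin{lem}\label{lemabsorb}
There is a local homeomorphism, preserving each simplex of $L^+$, that carries $f^{-1}Q$ to a convex subdivision of $Y$. In $B(P,2\eta)$ it is the identity outside the first two layers of $\Omega$.
\end{lem}

\begin{proof}
Apart from the caps, $f^{-1}Q$ is obtained by subdividing each $d$-simplex $c$ of $L^+$ barycentrically $\rho(fc)$ times. We divide these simplices into three cases.

\smallskip\noindent\textbf{Case 1.} \emph{$c$ is in the first three layers of $f^{-1}\Omega$.} We claim that $c$, together with the adjoining component of $f^{-1}\Omega$, lies in one tile of $Y$. Near $p\in P$ this tile is $\Omega_p$, by \eqref{eqlayers}. Near $p'\in P'$ we have $\tau=n_0$ and $\delta>H+1$, so $Y=C_k(\Sd^2K_{n_0})$ there. Its facets have rational equations in the barycentric coordinates of $K_{n_0}$. As $f^{n_0}p'\in P$, condition \eqref{eqgeneric} shows that $p'$ is interior to a tile of $Y$. This tile does not depend on $n_1$, so the claim holds for large $n_1$. Put $\gamma(c)=0$.

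\smallskip\noindent\textbf{Case 2.} \emph{$c$ is not in Case 1, misses $\Omega$, and has distance at least $\eta/2$ from $\{\delta>0\}$.} By Lemma \ref{lemL}(3), $c$ is a simplex of $L$. It is not in $W$, so the tiles of $Y$ in $c$ are those of $\Sd^{\rho(c)}c$. Put $\gamma(c)=\rho(c)$. Lemma \ref{lemlevel}(1) gives $\gamma(c)\le r_{i(fc)}=\rho(fc)$.

\smallskip\noindent\textbf{Case 3.} \emph{All other $c$.} Put $i=i(fc)$ and $m(c)=\Phi(r_{i-1})$, so that $\rho(fc)=2\nu m(c)$.

\smallskip\noindent\textbf{Claim.} \emph{At most $m(c)$ hyperplanes suffice to cut $c$ into pieces that lie in tiles of $Y$. Moreover, $\gamma(c')\le m(c)$ for each $c'$ in Case 1 or 2 that meets $c$.}

\smallskip
If $c$ meets $\Omega_p$, then $c$ and its neighbors are simplices of $L$ of weight $0$, and the facet hyperplanes of $\Omega_p$ suffice.

Otherwise $c$ is within $\eta/2$ of $\{\delta>0\}$. Let $\sigma\not\subset W$ be a $d$-simplex of $L$ in the first two layers of $c$. Then $\delta(b_\sigma)<H+1$, and Lemma \ref{lemlevel}(1) gives $\kappa(b_\sigma)=\kappa(fb_\sigma)+1$. The distance from $b_\sigma$ to $P\cup P'$ is bounded below independently of $n_0$, and $\dist(b_\sigma,b_c)=O(\lambda^{-n_0})$. By uniform continuity, $\kappa(b_\sigma)\ge\kappa(fb_c)+1/2$. Therefore
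\begin{equation}\label{eqweight}
\rho(\sigma)\le r_{i-1}.
\end{equation}
This proves the assertion on $\gamma$.

By Lemma \ref{lemL}, at most $\nu$ simplices $\sigma$ of $L$ of dimension $d$ meet $c$. If $\sigma\not\subset W$, it contains at most $\beta(r_{i-1})$ tiles of $Y$, all of them simplices. If $\sigma\subset W$, then \eqref{eqweight}, applied to its neighbors outside $W$, shows that $Z_0|\sigma$ is an $r_{i-1}$-pattern. So $\sigma$ contains at most $\beta(r_{i-1})$ tiles $\xi$ of $Z$. Since $\delta\ge H$ on $c\cap\sigma$, Lemma \ref{lemL}(2) and \eqref{eqH} show that $c$ meets at most $(d+1)2^d$ cubes in each $\xi$. Each cube has $2d$ facets. The facet hyperplanes of all tiles of $Y$ that meet $c$ thus number at most $m(c)$. This proves the claim.

\smallskip
Give the simplices of Case 3 numbers $\chi(c)\in\{1,\dots,\nu\}$, so that simplices that meet have different numbers. This can be done locally: they fall into finitely many classes, each consisting of disjoint simplices, and we number the classes greedily, one after another.

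Now perform $r_*$ barycentric subdivisions of $L^+$ with the following new vertices. Let $c$ be in Case 3 and $1\le e\le m(c)$. At step number
\[
\nu\big(m(c)+e-1\big)+\chi(c),
\]
each current simplex in $c$ with vertices strictly on both sides of the $e$th hyperplane of $c$ receives its new vertex on that hyperplane. In all other cases we use the centroid. Simplices that meet use different steps, so the rules do not conflict. After this step every simplex in $c$ lies in a closed half-space of the hyperplane. Hence after $\rho(fc)$ steps every simplex in $c$ lies in a tile of $Y$.

If $c'$ is in Case 1 or 2, the claim shows that the first $\gamma(c')$ steps use centroids on $c'$. So after $\rho(fc')$ steps every simplex in $c'$ also lies in a tile of $Y$. Nothing changes on the first layer of $f^{-1}\Omega$. The simplicial map from the standard subdivision to the new one is the required homeomorphism.
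\end{proof}

Suppose $T$ is a triangulation, $q:f^{-1}T\to T$ is simplicial, and $h$ is a homeomorphism with $hD(\sigma)=D_q(\sigma)$ for all $\sigma$. For a vertex $e$ let $\St e$ consist of $e$ and its neighbors. We call a vertex $e$ of $f^{-1}T$ \emph{good} if
\begin{equation}\label{eqgood}
t_w>0\text{ on }h^{-1}D(e)\qquad\text{for all }w\in q(\St e).
\end{equation}
In that case $q(\St e)$ spans a simplex. If $q(\St e)$ is a single vertex, then $e$ is good.

\begin{prop}\label{propkey}
For each $\ep>0$ there are a triangulation $T$ by affine simplices, a simplicial map $q:f^{-1}T\to T$ and a homeomorphism $h$ of $X$, all local, and an integer $l$, such that:
\begin{enumerate}
\item $\mesh T<\ep$, and $q$ and $h$ move points less than $\ep$;
\item $hD(\sigma)=D_q(\sigma)$ for all $\sigma\in T$;
\item if $y_0,\dots,y_{l-1}$ are vertices of $f^{-1}T$ with $fy_n=qy_{n+1}$, then one of them is good.
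\end{enumerate}
\end{prop}

\begin{proof}
Let $T=\Sd Q$ and $T^\sharp=\Sd Q^\sharp$. Lemma \ref{lemabsorb}, a carrier map and Lemma \ref{lemYQ} give a simple map $q':f^{-1}T\to T^\sharp$. By \eqref{eqmu} and Lemma \ref{lemcutoff}, the map $\mu$ on $W$ extends by the identity to a simple map $\mu:T^\sharp\to T$. Applying \eqref{eqmu} to chains shows that it satisfies the hypothesis of Lemma \ref{lemreal}(2). Let $h'$ and $h_\mu$ be given by the two parts of that lemma, and put $q=\mu q'$ and $h=h'h_\mu$. Then (2) holds. All displacements are at most a constant times the largest diameter of a cap or a simplex of $L$ or $L^+$. This gives (1).

We show that $e$ is good if $v=qe$ is interior to $W$. The vertex $u=q'e$ is a flag $c_0\subset\dots\subset c_j$ of simplices of $T$. The set $D(u)$ lies in the open star of $c_j$ in $T$. By Lemma \ref{lemreal}(2), so does $h_\mu^{-1}D(u)\subset D(v)$, and this set contains $h^{-1}D(e)$. Any $u'\in\St u$ is a flag containing $u$ or contained in it. Its smallest member is a face of $c_j$, so $\mu u'$ is a vertex of $c_j$. This proves \eqref{eqgood}.

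For (3), suppose that no $y_n$ is good, and put $x_n=qy_n$. Then $x_{n+1}=fy_n$, and $\dist(fx_n,x_{n+1})$ tends to $0$ uniformly as $n_0,n_1\to\infty$.

Suppose $x_n,x_{n+1}\in B(P,\eta/2)$. If $x_{n+1}\in\lambda^{1/4}\Omega$, then $y_n\in\lambda^{-1/4}\Omega_p$ for some $p$. By \eqref{eqlayers}, $q$ then sends all of $\St y_n$ to the vertex of the tile $\Omega_p$, and $y_n$ is good. So $x_{n+1}\notin\lambda^{1/4}\Omega$. Around such a point $f^{-1}Q=Q$, by Lemmas \ref{lemlevel}(2) and \ref{lemL}(3), and all our maps are the identity. Hence $y_{n+1}=x_{n+1}$ and $x_{n+2}=fx_{n+1}$. It follows that the sequence leaves $B(P,\eta/2)$ after a bounded number of steps.

By Lemma \ref{lemlevel}(3) and compactness, every orbit starting outside $B(P,\eta/2)$ enters $\{\delta>H+2\}$ within a time $l_1$ that does not depend on $n_0,n_1$. If these integers are large, our sequence therefore enters $\{\delta>H+1\}$ within $l_1$ further steps. At that moment $x_n$ is interior to $W$, and $y_n$ is good. So the length of the sequence is bounded.
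\end{proof}

\section{Preparation for the construction}\label{S:prep}

Fix the data of Proposition \ref{propkey}, with $\ep$ small. Let $T_n=f^{-n}T$. Let $q_n:T_{n+1}\to T_n$ and $h_n$ be the lifts of $q$ and $h$ through $f^n$ that move points less than $\ep$ in $\dist_n$. For a vertex or simplex $e$ of $T_m$ and $n\le m$, put $e|n=q_n\cdots q_{m-1}e$.

Call a vertex $e$ of $T_{n+1}$ good if $f^ne$ is good. It then satisfies \eqref{eqgood} for $q_n$ and $h_n$. By Proposition \ref{propkey}(3),
\begin{equation}\label{eqanc}
\text{for each vertex $e$ of $T_{n+l}$, one of $e|(n+1),\dots,e|(n+l)$ is good.}
\end{equation}

\begin{lem}\label{lemhalve}
Given $n$ and $R$, the following holds for all large $m$. If vertices $e,e'$ of $T_m$ are joined by a path of at most $R$ edges, then $e|n$ and $e'|n$ are equal or adjacent.
\end{lem}

\begin{proof}
By \eqref{eqanc}, the image of $\St e$ after $l$ steps spans a simplex. So $l$ steps turn a distance $R$ into one of at most $\lceil R/2\rceil$.
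\end{proof}

Let $\alpha$ be an increasing homeomorphism of $[0,1]$. Replacing all the coordinates $t_v$ of $T_n$ by $\alpha(t_v)$ defines a local homeomorphism of $X$, which we call a \emph{squeeze} of $T_n$. Squeezes form a group, and they preserve every simplex and every dual cell. Given squeezes $s_n$ of $T_n$, define
\begin{equation}\label{eqGn}
G_0=\mathrm{id},\qquad G_{n+1}=h_ns_nG_n,\qquad E(e)=G_n^{-1}D(e)\quad(e\text{ a vertex of }T_n).
\end{equation}
For $m\ge n$ and a vertex $w$ of $T_n$, the set $E(w)$ is the union of the $E(e)$ with $e\in T_m$ and $e|n=w$. Each $G_n$ is local, so $G_n$ and $G_n^{-1}$ are uniformly continuous. We shall choose the squeezes so that the sets $E(e)$ become small.

\begin{lem}\label{lemnear}
Given $s_0,\dots,s_{n-1}$ and $\zeta>0$, one can choose $s_n,\dots,s_{n+l-1}$ so that $E(e)\subset B(E(e'|n),\zeta)$ for all vertices $e$ of $T_{n+l}$ and all $e'\in\St e$.
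\end{lem}

\begin{proof}
Choose $s_j$ for $j=n,\dots,n+l-1$ in turn. By locality there is $c>0$ such that $t_w\ge c$ on $h_j^{-1}D(u)$, for all good vertices $u$ of $T_{j+1}$ and all $w\in q_j(\St u)$. Let $s_j^{-1}$ be given by a function $\alpha$ with $\alpha(c)$ close to $1$. Then $s_j^{-1}h_j^{-1}D(u)$ lies as close to $D(w)=\{t_w=1\}$ as we wish. Applying $G_j^{-1}$, we obtain $E(u)\subset B(E(w),\zeta)$.

By \eqref{eqanc}, this applies for some $j$ to $u=e|(j+1)$ and $w=e'|j$. Finally, $E(e)\subset E(u)$ and $E(w)\subset E(e'|n)$.
\end{proof}

The next argument spreads out a nested family of neighborhoods, as in Bing's shrinking of starlike sets \cite{Bing}.

\begin{lem}\label{lemshrink}
The squeezes can be chosen so that $\sup_{e\in T_n}\operatorname{diam}E(e)\to0$ as $n\to\infty$.
\end{lem}

\begin{proof}
The supremum does not increase with $n$. So it suffices, given $s_0,\dots,s_{n-1}$, to make it as small as we like at some later level.

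Fix a large integer $M$. For a vertex $w$ of $T_n$ and $1\le j<M$, let $F_j(w)$ be the image under $G_n$ of the union of the sets $E(e)$, $e\in T_{n+jl}$, that meet $E(w)$. This is a neighborhood of $D(w)$. We choose the squeezes in blocks of length $l$, together with numbers $0=a_0<a_1<\dots<a_{M-1}<1$, so that for all $w$,
\[
\{t_w\ge a_j\}\subset F_j(w)\subset\{t_w>a_{j-1}\}.
\]
Given $a_{j-1}$, Lemma \ref{lemnear} at level $n+(j-1)l$ provides the second inclusion. Locality then provides $a_j$.

Let $e$ be a vertex of $T_{n+(M-1)l}$. The ball $G_nE(e)$ either lies in $F_j(w)$ or has interior disjoint from it. So either $t_w>a_{j-1}$ on all of it, or $t_w\le a_j$ on all of it. Let $s$ be a squeeze of $T_n$ with $\alpha(a_j)=j/M$. Then every $t_w$ varies by at most $2/M$ on $sG_nE(e)$.

Replace $s_n$ by $s_ns^{-1}$ and keep the other squeezes. This replaces $E(e)$ by $G_n^{-1}sG_nE(e)$. Since $T_n$ and $G_n$ do not depend on $M$, the diameters of these sets tend to $0$ uniformly as $M\to\infty$.
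\end{proof}

\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}\label{S:proof}

Choose the squeezes as in Lemma \ref{lemshrink}, and put
\[
G=\lim_{n\to\infty}G_n=\lim_{n\to\infty}h_ns_n\cdots h_0s_0.
\]

\begin{lem}\label{lemhomeo}
The limit exists and is a homeomorphism of $X$.
\end{lem}

\begin{proof}
The map $h_ns_n$ moves points at most $2\ep$ in $\dist_n$. So the convergence is uniform, $G$ is continuous, and
\begin{equation}\label{eqtail}
\dist_n(Gx,G_nx)\le c_0:=\frac{2\ep\lambda}{\lambda-1}\qquad(x\in X,\ n\ge0).
\end{equation}

Suppose $Gx=Gy$. Choose vertices $e_m,e_m'$ of $T_m$ with $x\in E(e_m)$ and $y\in E(e'_m)$. By \eqref{eqtail}, $D(e_m)$ and $D(e'_m)$ are joined by a path of $\dist_m$-length at most $2c_0$. Its image under $f^m$ follows an edge path of $T$ of bounded length, and we lift that edge path. Thus $e_m$ and $e_m'$ are joined by a number of edges that is bounded independently of $m$.

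Fix $n$. By Lemma \ref{lemhalve}, the sets $E(e_m|n)\ni x$ and $E(e'_m|n)\ni y$ meet for large $m$. Letting $n\to\infty$, we get $x=y$ from Lemma \ref{lemshrink}.

So $G$ is injective, and it is open by Theorem \ref{thmBr}. By \eqref{eqtail} it is proper, so its image is also closed. As $X$ is connected, $G$ is a homeomorphism.
\end{proof}

\begin{lem}\label{lemmarkov}
The cell structure $\cC=G(T^*)$ is local and has mesh $O(\ep)$, and $f^{-1}\cC$ subdivides $\cC$.
\end{lem}

\begin{proof}
The bound on the mesh follows from \eqref{eqtail}. For $\sigma\in T_n$ put $\widehat D(\sigma)=GG_n^{-1}D(\sigma)$. These sets form a regular cell structure $\cC_n$, with $\cC_0=\cC$. By Proposition \ref{propkey}(2), for $m\ge n$,
\begin{equation}\label{eqapprox}
G_mG_n^{-1}D(\sigma)=\bigcup\{D(\sigma'):\ \sigma'\in T_m,\ \sigma'|n\supset\sigma\}.
\end{equation}
In particular $\cC_1$ subdivides $\cC_0$.

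The set $\widehat D(\sigma)$ is the Hausdorff limit of the right side of \eqref{eqapprox}, which does not involve the squeezes. Since $fq_{m+1}=q_mf$, we get $f\widehat D(\sigma)=\widehat D(f\sigma)$ for $\sigma\in T_1$. As the cells are small, $\cC_1=f^{-1}\cC$.

For $\sigma\in T$, the right side of \eqref{eqapprox} is determined by the $T_j$ and $q_j$ within a fixed distance of $\sigma$. All of these are local with one radius $R$. Hence $\cC$ is local.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB} and Corollary \ref{corC}]
The theorem follows from Lemmas \ref{lemaffine}, \ref{lemhomeo} and \ref{lemmarkov}. For the corollary, take $X=\R^d/\Z^d$ and lift $G$ and $\cC$ to $\R^d$. Each $D(v)$ is a cone on its boundary with apex $v$, and so is a tame ball. Hence so is its image under the lift of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
In case (T), the sets $\widehat D(v)=GD(v)$, where $v$ runs over the vertices of $T$, are tame balls. They intersect as the dual cells do. Label $\widehat D(v)$ by the $\sim_R$ class of $v$, with $R$ large, and call the resulting tiling $\cT'$. There are finitely many labels. By the proof of Lemma \ref{lemmarkov}, the label determines $\widehat D(v)-v$, and $\cT'$ is locally derivable from $\cT$. Conversely, the label determines $\cT$ on $B(v,R)\supset\widehat D(v)$. So the tilings are MLD, and $\cT'$ has finite local complexity and is repetitive.

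The set $\phi\widehat D(v)$ is the union of the tiles $\widehat D(\phi e)$ with $qe=v$. These vertices $\phi e$ lie within a fixed distance $c_1$ of $\phi v$. Suppose $v\sim_Rv+z$. Since $q$ is local, the vertices that it sends to $v+z$ are the points $e+z$. By \eqref{eqLD},
\[
\phi e\sim_{\lambda R-R_0-c_1}\phi e+\phi z.
\]
For large $R$ we have $\lambda R-R_0-c_1\ge R$, so corresponding tiles have equal labels. Thus $\cT'$ is self-affine with expansion $\phi$.
\end{proof}

\section{Final comments}\label{S:final}

The number of tile types that we obtain is enormous, because $r_*$ is defined by a tower of exponentials. The method does not decide whether a given self-affine tile is a ball, which is the problem treated in \cite{CT,DLN,TZ}. Nor does it determine the matrices for which one can take $m=1$ in Corollary \ref{corC}.

Our maps have no branch points, so Theorem \ref{thmB} does not cover the Thurston maps of \cite{BM}. Li and Zheng \cite{LZ} have constructed cellular Markov partitions for orthotopic Latt\`es maps in higher dimensions. To treat general Latt\`es maps in our way, one would need a version of Sections \ref{S:level} and \ref{S:key} that is equivariant under a crystallographic group with torsion.

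\end{document}
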